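\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=1.2in,bottom=1.2in,right=1in,left=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathbb{E}}
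\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\title{A Sharp Cram\'er Theorem for Singular Wishart Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a real or complex singular Wishart matrix with $k$ degrees of freedom is the sum of two independent matrices, then, after a shift, these have ranks $j$ and $k-j$ and are Gaussian outside a subspace of dimension at most $j(k-j)$. A non-centrality parameter raises this bound by its rank. Explicit factorizations attain the bound in the central case. The largest possible dimension of the non-Gaussian part is thus $\lfloor k^2/4\rfloor$, except that for real matrices and $k=6,10,14,\dots$ it may be smaller by one.
\end{abstract}

\section{Introduction and Preliminaries}

This paper determines how far the convolution factors of a singular Wishart distribution can be from Wishart distributions. The model for such a question is Cram\'er's theorem \cite{Cramer36}, by which all factors of a normal law are normal.

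Let $\F$ be $\R$ or $\C$, and put $\kappa=1/2$ if $\F=\R$ and $\kappa=1$ if $\F=\C$. A random matrix over $\F$ is called standard Gaussian if its entries are independent with density proportional to $e^{-\kappa|x|^2}$. Write $\cH_p$ for the real vector space of self-adjoint $p\times p$ matrices over $\F$, $\cH_p^+$ for the positive definite ones, and $\preceq$ for the Loewner order. For a random element $X$ of $\cH_p$ the Laplace transform is normalized as
\[
L_X(u)=\ex\, e^{-\kappa\tr((u-I)X)},\qquad u\in\cH_p^+ .
\]

\begin{definition}\label{def wishart}
Let $m\in\F^{p\times k}$, $\omega=mm^*$, and let $\gamma$ be a standard Gaussian $p\times k$ matrix. The Wishart distribution $W_p(k,\omega)$, with $k$ degrees of freedom and non-centrality $\omega$, is the law of $X=(m+\gamma)(m+\gamma)^*$. Equivalently,
\begin{equation}\label{LT}
L_X(u)=(\det u)^{-\kappa k}\,e^{\kappa\tr(\omega(u^{-1}-I))}.
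\end{equation}
It is singular if $k<p$, and central if $\omega=0$. A factorization of $W_p(k,\omega)$ is a pair $(Y,Z)$ of independent random elements of $\cH_p$ with $Y+Z\sim W_p(k,\omega)$.
\end{definition}

A general scale matrix $\Sigma\in\cH_p^+$ is removed by the map $x\mapsto\Sigma^{-1/2}x\Sigma^{-1/2}$, which preserves sums and independence. The obvious factorizations divide the $k$ columns of $m+\gamma$ into two groups. Earlier work gives the following picture.

\begin{itemize}
\item L\'evy \cite{Levy} discovered that the real law $W_2(1,0)$ is indecomposable: in each factorization one summand is constant. Extensions are due to Shanbhag \cite{Sh74,Sh76}; see also Peddada and Richards \cite{PR}. The fact has recently been used in statistics \cite{DNGBW}.
\item In dimension one no Cram\'er theorem holds. Gamma laws have factors which are not even infinitely divisible \cite{Cramer49}.
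\item For $k\geq2$, singular Wishart laws also have factors outside the Wishart family. Examples come from Bartlett's triangular decomposition and, more generally, from Riesz distributions \cite[Chapter VII]{FK}, \cite{HL}. In these examples at most $k$ coordinates fail to be Gaussian.
\end{itemize}

No description of all factorizations for $2\leq k<p$ appears to have been published. The last examples show the form that it can take.

\begin{definition}\label{def extension}
Let $j,l\geq 0$ with $j+l=k$, and $0\leq d\leq p$. A pair $(Y,Z)$ of independent random elements of $\cH_p$ is a Gaussian extension of type $(j,l)$ from dimension $d$, with non-centrality $\omega$, if
\begin{equation}\label{normal form}
Y\sim c+q\begin{pmatrix}\xi\\ \gamma\end{pmatrix}\begin{pmatrix}\xi\\ \gamma\end{pmatrix}^{\!*}q^*,\qquad
Z\sim -c+q\begin{pmatrix}\xi'\\ \gamma'\end{pmatrix}\begin{pmatrix}\xi'\\ \gamma'\end{pmatrix}^{\!*}q^* .
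\end{equation}
Here $c\in\cH_p$ and the unitary matrix $q\in\F^{p\times p}$ are deterministic. The matrices $\xi\in\F^{d\times j}$, $\xi'\in\F^{d\times l}$, $\gamma$ and $\gamma'$ are independent, $\gamma$ and $\gamma'$ are standard Gaussian, and
\[
\xi\xi^*+\xi'\xi'^*\sim W_d(k,\omega_0),\qquad \omega=q\diag(\omega_0,0)q^* .
\]
\end{definition}

The case $d=0$ is the conclusion of Cram\'er's theorem: both factors are shifted central Wishart matrices. In general, $d$ measures the failure of that conclusion.

\medskip
{\bf Decomposition Problem.} {\it Find the least $d_\F(k)\leq\infty$ such that, for all $p>k$, every factorization of $W_p(k,0)$ is a Gaussian extension from dimension at most $d_\F(k)$.}
\medskip

Indecomposability for one degree of freedom means $d_\F(1)=0$. The Riesz examples suggest that $d_\F(k)$ grows linearly, but its growth turns out to be quadratic. The first main result gives the upper bound and covers non-central laws as well.

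\begin{theorem}\label{main}
Let $1\leq k<p$, let $\omega\succeq 0$ have rank at most $k$, and let $Y,Z$ be independent random elements of $\cH_p$. Then these two statements are equivalent:
\begin{enumerate}
\item\label{main a} $Y+Z\sim W_p(k,\omega)$.
\item\label{main b} For some $j,l\geq0$ with $j+l=k$, the pair $(Y,Z)$ is a Gaussian extension of type $(j,l)$, with non-centrality $\omega$, from a dimension
\[
d\leq jl+\rank(\omega).
\]
\end{enumerate}
\end{theorem}

The second main result shows that the product $jl$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $j,l\geq1$, with $l$ even if $\F=\R$, and let $p\geq jl$. There is a factorization $(Y,Z)$ of $W_p(j+l,0)$, with $\rank(Y)=j$ and $\rank(Z)=l$ almost surely, which is not a Gaussian extension from any dimension $d<jl$.
\end{theorem}

\begin{corollary}\label{value}
One has $d_\C(k)=\lfloor k^2/4\rfloor$ for all $k\geq1$. Likewise $d_\R(k)=\lfloor k^2/4\rfloor$, unless $k\in\{6,10,14,\dots\}$, in which case $k^2/4-1\leq d_\R(k)\leq k^2/4$.
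\end{corollary}

The gap of one in the last case is left open. Also, Theorem \ref{main} is a reduction to dimension $d$. It does not list the factorizations of $W_d(k,\omega_0)$, which include all factorizations of gamma laws.

The number $jl$ enters as the dimension of the Grassmannian of $j$-planes in $\C^k$. The vanishing of the large minors of $Y$ and $Z$ is a property of their whole exponential families. When it is written in anticommuting variables, it becomes the defining relation of the cohomology ring of this Grassmannian.

Section \ref{sec factors} shows that the ranks of the factors add up to $k$, and estimates their Laplace transforms. Section \ref{sec grassmann} proves Theorem \ref{main}. Section \ref{sec examples} constructs the extremal factorizations, by an argument independent of the preceding sections. An algebraic lemma is recalled in Appendix \ref{app}.

\section{Factors of Singular Wishart Distributions}\label{sec factors}

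In this section and the next, $1\leq k<p$, $(Y,Z)$ is a factorization of $W_p(k,\omega)$, and $X=Y+Z$. The complexification $\cH_p^\C$ of $\cH_p$ consists of the complex symmetric matrices if $\F=\R$, and of all complex matrices if $\F=\C$.

\subsection{Ranks of the factors}

The following proof uses a tangent space argument in the manner of Terracini's lemma.

\begin{proposition}\label{ranks}
The support of $Y$ has a least element $c$ in the Loewner order. There are integers $j,l\geq0$ with $j+l=k$ such that, almost surely, $Y-c$ and $Z+c$ are positive semi-definite of rank at most $j$ and $l$, respectively.
\end{proposition}

\begin{proof}
The closure of $\supp Y+\supp Z$ is $\supp X$, the set of positive semi-definite matrices of rank at most $k$. Choose $y_n\in\supp Y$ and $z_n\in\supp Z$ with $y_n+z_n\to0$. Since $y_n\succeq-z_1$ and $z_n\succeq-y_1$, both sequences are bounded. Hence there is $c\in\supp Y$ with $-c\in\supp Z$, and then $Y-c\succeq0$ and $Z+c\succeq0$. Assume from now on that $c=0$.

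Let $j$ and $l$ be the maximal ranks on $\supp Y$ and $\supp Z$. Clearly $j+l\geq k$. Take an irreducible component $\mathcal Y$ of the Zariski closure of $\supp Y$ in $\cH_p^\C$ which contains a matrix of rank $j$. The set $\mathcal Y\cap\supp Y$ is Zariski dense in $\mathcal Y$. In particular it contains a point lying on no other component, so that $\mathbb P[Y\in\mathcal Y]>0$. Define $\mathcal Z$ in the same way for $Z$.

For $y,z\succeq0$, the $p\times2p$ matrix $[y\ z]$ has the same range as $y+z$. By Zariski density,
\begin{equation}\label{block rank}
\rank[y\ z]\leq k,\qquad (y,z)\in\mathcal Y\times\mathcal Z.
\end{equation}
So addition maps $\mathcal Y\times\mathcal Z$ into the irreducible variety $\mathcal D\subset\cH_p^\C$ of matrices of rank at most $k$. This map is dominant. Indeed, a polynomial vanishing on its image vanishes at $X$ with positive probability, hence at $xx^*$ for all $x\in\F^{p\times k}$, hence on $\mathcal D$.

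By generic smoothness there are smooth points $y\in\mathcal Y\cap\supp Y$ and $z\in\mathcal Z\cap\supp Z$ such that $y$, $z$, $y+z$ have ranks $j$, $l$, $k$, and the tangent spaces satisfy
\begin{equation}\label{tangent}
T_y\mathcal Y+T_z\mathcal Z=T_{y+z}\mathcal D=\{e\in\cH_p^\C:\ eV^\perp\subset V\},\qquad V=\ran(y+z)\subset\C^p .
\end{equation}

Suppose that $i=j+l-k>0$. Then $U=\ran y\cap\ran z$ has dimension $i$. The space $\{x:\ yx\in U,\ zx\in U\}$ has codimension at most $(j-i)+(l-i)=k-i$, so it contains a vector $x\notin V^\perp$. Choose $x',x''$ with $yx=zx'$ and $zx=yx''$. Then $(x,-x')$ and $(-x'',x)$ lie in the kernel of $[y\ z]$.

Let $e\in T_y\mathcal Y$ and $e'\in T_z\mathcal Z$. By \eqref{block rank}, $[e\ 0]$ and $[0\ e']$ are tangent at $[y\ z]$ to the matrices of rank $k$. They therefore map its kernel into its range $V$. Thus $ex\in V$ and $e'x\in V$, and by \eqref{tangent} every element of $T_{y+z}\mathcal D$ maps $x$ into $V$.

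On the other hand, $k<p$ provides a vector $0\neq n\in V^\perp$, which can be taken in $\F^p$. Choose $v\in V\cap\F^p$ with $v^*x\neq0$. The matrix $nv^*+vn^*$ belongs to $T_{y+z}\mathcal D$ and does not map $x$ into $V$. This contradiction gives $j+l=k$.
\end{proof}

From here on the shift is removed, that is, $c=0$.

\subsection{Laplace transforms of the factors}

Since $L_YL_Z=L_X$, both $L_Y$ and $L_Z$ are finite on $\cH_p^+$. Define
\begin{equation}\label{def f}
f(G)=(\det G)^{-\kappa j}L_Y(G^{-1}),\qquad g(G)=(\det G)^{-\kappa l}L_Z(G^{-1}),\qquad h=\log f .
\end{equation}
Then $h=0$ exactly when $Y\sim W_p(j,0)$, and \eqref{LT} reads
\begin{equation}\label{fg}
f(G)g(G)=e^{\kappa\tr(\omega(G-I))}.
\end{equation}
The transforms $L_Y$ and $L_Z$ are holomorphic on the tube $\cH_p^++i\cH_p$. They have no zeros there, because $L_X$ has none. The tube is convex and stable under inversion, so $h$ extends holomorphically to it. The derivative in the direction $E\in\cH_p$ is denoted by $\partial_E$.

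\begin{lemma}\label{decay}
Let $G\in\cH_p^+$, $n\in\ker\omega$ and $G_t=G+tnn^*$. For $r\geq1$ and $E_1,\dots,E_r\in\cH_p$, the function $\partial_{E_1}\cdots\partial_{E_r}h(G_t)$ is bounded on $t\geq0$. If $E_r=nv^*+vn^*$ for some $v\in\F^p$, it tends to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\ex_t$ refer to the probability measure with density proportional to $e^{-\kappa\tr((G_t^{-1}-I)X)}$, and put $Y_t=G_t^{-1/2}YG_t^{-1/2}$. By independence, for small $E$,
\[
h\big(G_t^{1/2}(I+E)G_t^{1/2}\big)-h(G_t)=\log\ex_t\,e^{-\kappa\tr(((I+E)^{-1}-I)Y_t)}-\kappa j\log\det(I+E).
\]
The derivatives of the right side at $E=0$ are fixed polynomials in the moments of $Y_t$ under $\ex_t$. These moments are bounded in $t$, because $0\preceq Y\preceq X$ and $\omega n=0$ give
\[
\ex_t\,e^{\frac\kappa2\tr Y_t}\leq\frac{L_X(G_t^{-1}/2)}{L_X(G_t^{-1})}=2^{\kappa kp}e^{\kappa\tr(\omega G)} .
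\]
Consequently there are constants $C_r$, independent of $t$, with
\[
|\partial_{E_1}\cdots\partial_{E_r}h(G_t)|\leq C_r\prod_{a=1}^r\|G_t^{-1/2}E_aG_t^{-1/2}\| .
\]
Both claims follow, since $G_t^{-1}\preceq G^{-1}$ and $|G_t^{-1/2}n|^2\leq1/t$.
\end{proof}

\section{The Decomposition Problem and Grassmannians}\label{sec grassmann}

Let $\Theta(G)\in\cH_p$ be the gradient of $h$, so that $\partial_Eh=\tr(\Theta E)$, and put $K=\ker\omega$. Theorem \ref{main} rests on the next statement, which is proved in Sections \ref{sec nil} and \ref{sec kernel}.

\begin{proposition}\label{kernel}
There is a subspace $N_0\subset K$ with $\dim N_0\geq\dim K-jl$ such that $\Theta(G)n=0$ for all $G\in\cH_p^+$ and $n\in N_0$.
\end{proposition}

\subsection{Nilpotent increments}\label{sec nil}

Minors are encoded by anticommuting variables, a standard device for identities of Cayley type \cite{CSS}. Use any orthonormal coordinates in which $K$ is spanned by the first $p'$ basis vectors. Let $\Lambda$ be the complex exterior algebra on generators $\psi_a,\chi_a$, $1\leq a\leq p'$. Extend $\psi$ and $\chi$ by zeros to columns of length $p$, and set
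\[
\Psi=\psi\chi^\top-\chi\psi^\top\quad(\F=\R),\qquad \Psi=\psi\chi^\top\quad(\F=\C).
\]
The entries of $\Psi$ are nilpotent and lie in the commutative even part of $\Lambda$. For $\F=\R$ the matrix $\Psi$ is symmetric. An analytic function on $\cH_p^+$ can thus be evaluated at $G+s\Psi$ through its Taylor series, which terminates. This evaluation respects products and compositions.

For $y\in\cH_p$ one has $\kappa\tr(y\Psi)=\sum_{a,b}y_{ba}\psi_a\chi_b$. Up to sign and the factor $r!$, the coefficients of its $r$-th power are the minors of order $r$ of the block $y_{KK}$. Hence
\begin{equation}\label{minors}
(\tr(y\Psi))^r\neq0\quad\Longleftrightarrow\quad r\leq\rank(y_{KK}).
\end{equation}

\begin{lemma}\label{nilpotent}
Let $G\in\cH_p^+$ and write $h(G+s\Psi)=h(G)+\sum_{r\geq1}h_rs^r$. Then
\[
h_{r_1}\cdots h_{r_a}=0\qquad\text{whenever}\qquad r_1+\dots+r_a>jl .
\]
\end{lemma}

\begin{proof}
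Put $u=G^{-1}$ and $w=\kappa\tr(u\Psi)=-\chi^\top u\psi$. Then $\Psi u\Psi=-w\Psi$; for $\F=\R$ this uses $\psi^\top u\psi=\chi^\top u\chi=0$. The geometric and logarithmic series give
\[
(G+s\Psi)^{-1}=u-\frac{s}{1-sw}\,u\Psi u,\qquad \det(G+s\Psi)^{-\kappa}=(\det G)^{-\kappa}(1-sw).
\]
As $\rank(uYu)\leq j$, it follows from \eqref{def f} and \eqref{minors} that
\[
f(G+s\Psi)=(\det G)^{-\kappa j}\sum_{r=0}^j\frac{s^r(1-sw)^{j-r}}{r!}\,\ex\Big[e^{-\kappa\tr((u-I)Y)}\big(\kappa\tr(uYu\Psi)\big)^r\Big].
\]
This is a polynomial in $s$ of degree at most $j$, say $f(G)(1+c_1s+\dots+c_js^j)$. In the same way $g(G+s\Psi)=g(G)(1+c_1's+\dots+c_l's^l)$. Since $\tr(\omega\Psi)=0$, equation \eqref{fg} yields
\[
(1+c_1s+\dots+c_js^j)(1+c_1's+\dots+c_l's^l)=1 .
\]
Give $c_i$ the weight $i$. Then $h_r$ is a homogeneous polynomial of weight $r$ in $c_1,\dots,c_j$, and the claim follows from Lemma \ref{borel}.
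\end{proof}

\subsection{The kernel of the gradient}\label{sec kernel}

Since $h_1=\tr(\Theta\Psi)$, Lemma \ref{nilpotent} bounds the rank of $\Theta(G)_{KK}$ by $jl$. This is not enough, because the kernel of this matrix may move with $G$. The higher coefficients $h_r$ control that motion.

Let $\rho$ be the maximal rank of $\Theta_{KK}$ on $\cH_p^+$, attained at $G_0$. Split $K=S\oplus N$ orthogonally into the range and the kernel of $\Theta(G_0)_{KK}$, and put $\theta=\Theta(G_0)_{SS}$. Blocks such as $\theta^{-1}$ are extended by zeros to $p\times p$ matrices. Denote by $\cH(S)$ and $\cH(N)$ the self-adjoint matrices supported on $S$ and on $N$. Denote by $\cO$ the self-adjoint matrices whose only non-zero blocks are $SN$ and $NS$, and by $E_\cO$ the $\cO$-component of $E$. For $B\in\cH(N)$ define real linear operators on $\cO$ by
\[
T_BE=BE\theta^{-1}+\theta^{-1}EB,\qquad Q_BE=\big(\partial_E\Theta(G_0+B)\big)_\cO,\qquad Q=Q_0 .
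\]
They are symmetric for the form $\tr(EF)$.

By maximality of $\rho$, the Schur complement of $\Theta_{SS}$ in $\Theta_{KK}$ vanishes wherever $\Theta_{SS}$ is invertible. On this open set,
\begin{equation}\label{HJ}
\partial_Bh=\tr\big(B\,\Theta_{NS}\Theta_{SS}^{-1}\Theta_{SN}\big),\qquad B\in\cH(N).
\end{equation}
If $\rho=0$, the right side is zero and $\cO=\{0\}$. The next lemma is the method of characteristics for the Hamilton--Jacobi equations \eqref{HJ}.

\begin{lemma}\label{leaf}
Let $B\in\cH(N)$. On the interval of those $t$ for which $G_0+tB\in\cH_p^+$, the functions $h(G_0+tB)$ and $\Theta(G_0+tB)$ are constant. At these points,
\begin{equation}\label{third}
\partial_B\partial_E\partial_Fh=\tr\big((\partial_E\Theta)_\cO\;T_B(\partial_F\Theta)_\cO\big),\qquad E,F\in\cH_p .
\end{equation}
Moreover, $Q_B=Q(1-T_BQ)^{-1}$ for small $B$.
\end{lemma}

\begin{proof}
Differentiating \eqref{HJ} once shows that, for small $t$,
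\[
\Big\|\frac{d}{dt}\Theta(G_0+tB)\Big\|\leq C\,\|\Theta(G_0+tB)_\cO\| .
\]
Since $\Theta(G_0)_\cO=0$, Gronwall's inequality makes $\Theta(G_0+tB)$ constant for small $t$, and by analyticity on the whole interval. In particular $\partial_Bh=0$ there. Differentiating \eqref{HJ} twice at a point where $\Theta_\cO=0$ and $\Theta_{SS}=\theta$ gives \eqref{third}. For $E,F\in\cO$ this is the Riccati equation $\frac d{dt}Q_{tB}=Q_{tB}T_BQ_{tB}$, whose solution is $Q(1-tT_BQ)^{-1}$.
\end{proof}

Let $\Tr$ be the trace of an operator on $\cO$, and define $R\in\cH(N)$ by
\[
\tr(RB)=\Tr(T_BQ),\qquad B\in\cH(N).
\]

\begin{lemma}\label{count}
$\rho+\rank(R)\leq jl$.
\end{lemma}

\begin{proof}
If $\rho=0$, then $R=0$. So let $\rho\geq1$, and use coordinates adapted to $K=S\oplus N$. Collect the $2\rho$ generators of $\Lambda$ that belong to $S$ in a column $\eta$. The three terms of $\Psi=\Psi_{SS}+\Psi_\cO+\Psi_{NN}$ have degrees $2$, $1$ and $0$ in $\eta$. All operators are extended linearly over the even part of $\Lambda$, and $T$ stands for $T_{\Psi_{NN}}$.

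By Lemma \ref{leaf}, for small $C\in\cH(S)$, $E\in\cO$ and $B\in\cH(N)$,
\[
h(G_0+C+E+B)=h(G_0)+\tr(\theta C)+\tfrac12\tr\big(E\,Q(1-T_BQ)^{-1}E\big)+\cdots,
\]
where each omitted monomial has degree at least $3$ if $C$, $E$, $B$ are given the degrees $2$, $1$, $0$. Therefore, up to terms of degree at least $3$ in $\eta$, the coefficients $h_r$ of Lemma \ref{nilpotent} at $G_0$ are equal to
\[
\tilde h_1=\tr(\theta\Psi),\qquad \tilde h_r=\tfrac12\tr\big(\Psi_\cO\,Q(TQ)^{r-2}\Psi_\cO\big)\quad(r\geq2).
\]
Each $\tilde h_r$ has degree $2$ in $\eta$, and elements of degree greater than $2\rho$ in $\eta$ vanish. So products of exactly $\rho$ factors satisfy
\begin{equation}\label{tilde}
\tilde h_{r_1}\cdots\tilde h_{r_\rho}=h_{r_1}\cdots h_{r_\rho}=0\qquad\text{if }r_1+\dots+r_\rho>jl .
\end{equation}

Put $M=Q\Psi_\cO$, and let $\delta$ be the even derivation of $\Lambda$ defined by
\[
\delta\psi=\theta^{-1}M\psi,\qquad \delta\chi^\top=\chi^\top M\theta^{-1}.
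\]
It kills the generators that belong to $N$. For both fields, $\delta\Psi=\theta^{-1}M\Psi+\Psi M\theta^{-1}$. Reading off the blocks gives $\delta\Psi_{NN}=0$, $\delta\Psi_\cO=TQ\Psi_\cO$ and $\delta\tr(\theta\Psi)=\tr(M\Psi_\cO)$. By the symmetry of $Q$ and $T$,
\begin{equation}\label{shift}
\delta\tilde h_r=2\tilde h_{r+1},\qquad r\geq1 .
\end{equation}

Next, the action of $\delta$ on $\tilde h_1^\rho$ is computed in a second way. Fix a basis of $\cO$. The coordinate vector of $\Psi_\cO$ is $A\eta$, for a matrix $A$ whose entries are linear in the generators belonging to $N$. For $E\in\cO$, the $S$-entries of $\theta^{-1}E\psi$ and of $\chi^\top E\theta^{-1}$, ordered as in $\eta$, form a column $A'E$, where $A'$ has entries of the same kind. Substituting this column for $\eta$ in $\Psi_\cO$ produces $TE$. Thus
\[
AA'=T,\qquad \delta\eta=A'QA\,\eta .
\]
The entries of $A$ and $A'$ anticommute, so the matrix $A'QA$ has trace $-\Tr(QAA')=-\tr(R\Psi)$. Now $\tilde h_1^\rho$ is a non-zero multiple of the product of all entries of $\eta$, on which $\delta$ acts as multiplication by this trace. Since $\delta\tr(R\Psi)=0$, iteration gives
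\[
\delta^r(\tilde h_1^\rho)=(-\tr(R\Psi))^r\,\tilde h_1^\rho,\qquad r\geq0 .
\]

Take $r=\rank(R)$. The right side is non-zero by \eqref{minors}, its two factors involving disjoint sets of generators. By \eqref{shift}, the left side is a linear combination of products $\tilde h_{r_1}\cdots\tilde h_{r_\rho}$ with $r_1+\dots+r_\rho=\rho+r$. Hence $\rho+r\leq jl$ by \eqref{tilde}.
\end{proof}

\begin{lemma}\label{flat}
If $n\in N$ and $Rn=0$, then $\Theta(G)n=0$ for all $G\in\cH_p^+$.
\end{lemma}

\begin{proof}
Put $B=nn^*$ and consider the ray $G_t=G_0+tB$, $t\geq0$.

It is shown first that $Q_{tB}$ is constant. As $h$ is holomorphic on the tube, $Q_{tB}$ extends holomorphically to a half-plane $\re t>-\varepsilon$, on which $Q_{tB}(1-tT_BQ)=Q$. Let $\mu\neq0$ be a complex eigenvalue of $T_BQ$, with eigenvector $E$. Then $(1-t\mu)Q_{tB}E=QE\neq0$ throughout the half-plane, which forces $\re\mu<0$. But the eigenvalues add up to $\Tr(T_BQ)=n^*Rn=0$. Thus $T_BQ$ is nilpotent, and $Q_{tB}$ is a polynomial in $t$. It is bounded on $t\geq0$ by Lemma \ref{decay}, hence constant.

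Let $F=nv^*+vn^*$ with $v\in S$, so that $F\in\cO$. By Lemma \ref{decay}, the constant $Q_{tB}F$ tends to zero. So $(\partial_F\Theta(G_t))_\cO=0$. By \eqref{third}, $\partial_E\partial_Fh(G_t)$ is constant for every $E\in\cH_p$, and by Lemma \ref{decay} it is zero.

Let $\beta(G)$ be the component of $\Theta(G)n$ in $S$. Say that a function vanishes to order $r$ on the ray if all its derivatives of order less than $r$ vanish at every $G_t$. Since $\beta(G_t)=0$ and $\partial_Fh=2\re(v^*\beta)$, it has just been shown that $\beta$ vanishes to order $2$.

Suppose that $\beta$ vanishes to order $r\geq2$. By \eqref{HJ}, $\partial_Bh=\beta^*\Theta_{SS}^{-1}\beta$ near the ray, so $\partial_Bh$ vanishes to order $2r$. All derivatives of $h$ of order at most $2r-1$ are therefore constant along the ray. By Lemma \ref{decay}, the functions
\[
\partial_{nv^*+vn^*}h=2\re(v^*\Theta n),\qquad v\in\F^p,
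\]
vanish to order $2r-1>r$. By induction, $\Theta n$ vanishes to every order at $G_0$. Being real analytic, it is identically zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
Take $N_0=\{n\in N:Rn=0\}$. Its dimension is $\dim K-\rho-\rank(R)$, and Lemmas \ref{count} and \ref{flat} apply.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Partition $u\in\cH_p^+$ into blocks of sizes $d$ and $p-d$, and let $\sigma=u_{11}-u_{12}u_{22}^{-1}u_{21}$. Then $\sigma^{-1}=(u^{-1})_{11}$ and $\det u=\det\sigma\det u_{22}$. If $\xi$ is a random $d\times j$ matrix and $\gamma$ is an independent standard Gaussian $(p-d)\times j$ matrix, integration over $\gamma$ gives
\begin{equation}\label{extension}
L_{Y'}(u)=(\det u_{22})^{-\kappa j}L_{\xi\xi^*}(\sigma),\qquad Y'=\begin{pmatrix}\xi\\ \gamma\end{pmatrix}\begin{pmatrix}\xi\\ \gamma\end{pmatrix}^{\!*}.
\end{equation}

Proof of \ref{main b} $\Rightarrow$ \ref{main a}: One may assume $c=0$ and $q=I$. Multiplying the formulas \eqref{extension} for $Y$ and $Z$, and using \eqref{LT} in dimension $d$, gives \eqref{LT} in dimension $p$.

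Proof of \ref{main a} $\Rightarrow$ \ref{main b}: Remove the shift by Proposition \ref{ranks}. Choose orthonormal coordinates in which the space $N_0$ of Proposition \ref{kernel} is spanned by the last $p-d$ basis vectors. Then $d\leq jl+\rank(\omega)$ and $\omega=\diag(\omega_0,0)$. Every $E\in\cH_p$ with $E_{11}=0$ is a sum of matrices $nv^*+vn^*$ with $n\in N_0$, so $\partial_Eh=0$. By convexity of $\cH_p^+$, $f(G)$ depends only on $G_{11}$. By \eqref{fg} the same is true for $g(G)$.

The block $Y_{11}$ is positive semi-definite of rank at most $j$. Write $Y_{11}=\xi\xi^*$ with a measurable choice of $\xi\in\F^{d\times j}$, and form $Y'$ as in \eqref{extension}. Then
\begin{align*}
L_{Y'}(u)&=(\det u_{22})^{-\kappa j}L_Y(\diag(\sigma,I))\\
&=(\det u)^{-\kappa j}f(\diag(\sigma^{-1},I))=(\det u)^{-\kappa j}f(u^{-1})=L_Y(u).
\end{align*}
Hence $Y\sim Y'$. The same argument applies to $Z$, with $Z_{11}=\xi'\xi'^*$. Finally, $\xi$ and $\xi'$ are independent and $\xi\xi^*+\xi'\xi'^*=X_{11}\sim W_d(k,\omega_0)$. \qed

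\begin{remark}
Let $\F=\R$. For a real number $0<k<p-1$ and $\omega\succeq0$, the right side of \eqref{LT} is the Laplace transform of a probability measure only if $k$ is an integer and $\rank(\omega)\leq k$; see \cite[Theorem 1.3]{GMM} and \cite{LM}. Theorem \ref{main} therefore applies to every non-central Wishart law in this range of shapes.
\end{remark}

Two special cases are worth recording. In the second, Cram\'er's conclusion holds without correction.

\begin{corollary}
Let $(Y,Z)$ be a factorization of $W_p(k,0)$, where $p>k$.
\begin{enumerate}
\item If $k=2$ and neither factor is constant, then \eqref{normal form} holds with scalars $\xi,\xi'$. Such factorizations thus come from factorizations of an exponential law on the line.
\item Let $p>k^2/4$, and let the law of $Y$ be invariant under conjugation by a group of unitary matrices acting irreducibly on $\F^p$. Then $Y-c\sim W_p(j,0)$ and $Z+c\sim W_p(k-j,0)$ for some $c$ and $j$.
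\end{enumerate}
\end{corollary}

\begin{proof}
In (i) one has $j=l=1$. An extension from dimension $0$ is also one from dimension $1$.

In (ii), the least element $c$ of $\supp Y$ is fixed by the group, so $h$ is invariant. The common kernel of the matrices $\Theta(G)$ is then an invariant subspace. It is non-zero by Proposition \ref{kernel}, hence equal to $\F^p$. Thus $h=h(I)=0$, and $f=g=1$.
\end{proof}

\section{Extremal Factorizations}\label{sec examples}

The construction looks for a polynomial $f$ such that $f$ and $1/f$ both correspond to probability measures in \eqref{def f}. The first measure has a mixed discriminant as its density, and the second comes from correlated Gaussian vectors.

The mixed discriminant $D(M_1,\dots,M_j)$ is the symmetric multilinear form on $j\times j$ matrices with $D(M,\dots,M)=\det M$. It is non-negative on positive semi-definite Hermitian matrices, since $D(v_1v_1^*,\dots,v_jv_j^*)=|\det(v_1,\dots,v_j)|^2/j!$.

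\begin{proof}[Proof of Theorem \ref{sharp}]
Let $b=\kappa l$, which is an integer, and let $e_1,\dots,e_p$ be the standard basis. Choose $V_1,\dots,V_b\in\C^{p\times j}$ whose $jb$ columns, taken together, are
\[
e_1,\dots,e_{jl}\quad(\F=\C),\qquad e_1+ie_2,\ \dots,\ e_{jl-1}+ie_{jl}\quad(\F=\R).
\]
Define $\pi(G)=\sum_{r=1}^bV_r^*GV_r$. This linear map takes positive semi-definite matrices to positive semi-definite Hermitian $j\times j$ matrices, and $\pi(I)=lI$.

Let $(y_1,\dots,y_j)\in(\F^p)^j$ have density proportional to
\[
D\big(I+\pi(y_1y_1^*),\dots,I+\pi(y_jy_j^*)\big)\,e^{-\kappa\sum_a|y_a|^2},
\]
which is positive everywhere, and put $Y=\sum_ay_ay_a^*$. Under the weight $e^{-\kappa\sum_ay_a^*uy_a}$ the vectors $y_a$ are independent with $\ex\,y_ay_a^*=u^{-1}$. Multilinearity of $D$ gives
\begin{equation}\label{LY}
L_Y(u)=(l+1)^{-j}(\det u)^{-\kappa j}\det\big(I+\pi(u^{-1})\big).
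\end{equation}

Independently, let $(z_1,\dots,z_b)\in(\C^p)^b$ have density proportional to
\[
\exp\Big(-\kappa\sum_r|z_r|^2-\kappa\Big|\sum_rV_r^*z_r\Big|^2\Big).
\]
Put $Z=\sum_rz_rz_r^*$ if $\F=\C$, and $Z=\re\sum_rz_rz_r^*$ if $\F=\R$. In both cases $Z$ is a sum of $l$ outer products over $\F$, and $\tr(uZ)=\sum_rz_r^*uz_r$. Let $V$ be the $pb\times j$ matrix obtained by stacking the $V_r$. Then $L_Z(u)$ is proportional to $\det(I_b\otimes u+VV^*)^{-1}$, that is,
\[
L_Z(u)=(l+1)^{j}(\det u)^{-\kappa l}\det\big(I+\pi(u^{-1})\big)^{-1}.
\]
Together with \eqref{LY}, this shows that $Y+Z\sim W_p(j+l,0)$.

Both densities are positive. So $Y$ and $Z$ have ranks $j$ and $l$ almost surely, and both supports contain $0$. Let $P$ be the orthogonal projection onto the first $jl$ coordinates. Since $\tr\pi(E)=\tr(PE)$, differentiating \eqref{LY} at $u=I$ gives
\begin{equation}\label{mean}
\ex Y-jI=\frac{P}{\kappa(l+1)} .
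\end{equation}

Suppose that $(Y,Z)$ has the form \eqref{normal form}, with some type $(j',l')$ and dimension $d$. As $0$ lies in both supports, $-c\succeq0$ and $c\succeq0$, so $c=0$. Comparing ranks gives $j\leq j'$ and $l\leq l'$, hence $j'=j$. Then
\[
\ex Y-jI=q\diag(\ex\,\xi\xi^*-jI,\,0)\,q^*
\]
has rank at most $d$. By \eqref{mean}, $d\geq jl$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{value}]
Theorem \ref{main} gives $d_\F(k)\leq\max_jj(k-j)=\lfloor k^2/4\rfloor$, which settles $k=1$. For $k\geq2$, apply Theorem \ref{sharp} with large $p$ and $\{j,l\}=\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$. This is possible if $\F=\C$. It is possible for $\F=\R$ unless $k\equiv2\pmod4$.

For $\F=\R$ and $k=6,10,\dots$, the choice $j=k/2-1$, $l=k/2+1$ gives $jl=k^2/4-1$. For $\F=\R$ and $k=2$, take $d=1$ and $c=0$ in \eqref{normal form}, and let $\xi^2$ and $\xi'^2$ be gamma distributed with scale $2$ and shapes $1/4$ and $3/4$. Then $\ex Y\neq I$, and the last argument of the preceding proof excludes $d=0$.
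\end{proof}

\appendix
\section{The Cohomology Ring of the Grassmannian}\label{app}

The ring $\mathcal R$ in the proof below is Borel's presentation of the cohomology of the Grassmannian of $j$-planes in $\C^{j+l}$; see \cite[\S23]{BT}. Only its top degree is needed, and the standard argument is included.

\begin{lemma}\label{borel}
Let $c_1,\dots,c_j,c_1',\dots,c_l'$ be elements of a commutative $\C$-algebra with
\[
(1+c_1s+\dots+c_js^j)(1+c_1's+\dots+c_l's^l)=1
\]
as polynomials in $s$. Then $c_{i_1}\cdots c_{i_a}=0$ whenever $i_1+\dots+i_a>jl$.
\end{lemma}

\begin{proof}
Regard the $c_i$ and $c_i'$ as $k=j+l$ indeterminates of weight $i$. The identity amounts to $k$ homogeneous relations of weights $1,\dots,k$. Let $\mathcal R$ be the graded quotient ring. Two complex polynomials with product $1$ are constant, so the origin is the only common zero of the relations. They therefore form a regular sequence, and the Hilbert series of $\mathcal R$ is
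\[
\frac{\prod_{i=1}^k(1-x^i)}{\prod_{i=1}^j(1-x^i)\prod_{i=1}^l(1-x^i)} .
\]
This is a polynomial of degree $jl$. Thus $\mathcal R$ vanishes in all weights above $jl$, and the claim follows by specialization.
\end{proof}

\end{document}
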